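\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\RR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\vs}{\varsigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Stable limits of reinforced walks]{Stable scaling limits of linearly reinforced walks with long-range jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the scaling limits of the vertex-reinforced jump process and of the edge-reinforced random walk on $\Z^d$ with initial weights $a|x-y|^{-d-\alpha}$, where $0<\alpha<\min\{d,2\}$. For every $a>0$, the vertex-reinforced process converges to the same $\alpha$-stable process as the walk without reinforcement, with the same constant. The edge-reinforced walk, indexed by its range, converges to an $\alpha$-stable process whenever it is transient. For large $a$ it is transient and has a non-degenerate stable limit in its own time as well.

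\medskip
\noindent\textbf{Keywords:} reinforced random walk; long-range jumps; stable process; random conductance model

\medskip
\noindent\textbf{MSC 2020:} 60K35; 60K37; 60F17; 60G52.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Background}
A reinforced walk prefers the edges or sites that it has used before, and a basic question is how much of this memory survives at large scales. The two standard linear models are the edge-reinforced random walk (ERRW) of Coppersmith and Diaconis \cite{CD} and the vertex-reinforced jump process (VRJP), proposed by Werner and first studied by Davis and Volkov \cite{DV}. Sabot and Tarr\`es \cite{ST} related both to the supersymmetric hyperbolic sigma model analysed by Disertori, Spencer and Zirnbauer \cite{DSZ}.

With nearest neighbour jumps, both walks are recurrent at strong reinforcement \cite{ACK,ST} and, for $d\ge3$, transient at weak reinforcement \cite{ST,DST}. Poudevigne \cite{Po} proved that the transition is unique. Sabot and Zeng \cite{SZ} constructed a stationary field $\psi$ that governs the transient phase, and obtained Brownian limits at sufficiently weak reinforcement, where $\psi$ is square integrable. Rapenne \cite{Ra} showed that the martingale defining $\psi$ is uniformly integrable throughout the transient phase of the VRJP. Berger, Legrand, Poudevigne and Sabot \cite{BLPS} obtained higher moments above a slab threshold for $d\ge4$.

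Less is known for heavy-tailed jumps. Disertori, Merkl and Rolles \cite{DMR} proved transience and moment bounds for the long-range VRJP; this is the work closest to ours. We know of no earlier scaling limit for either walk in this setting. For simple random walk on long-range percolation clusters, stable limits were proved by Crawford and Sly \cite{CS} for $\alpha<1$ and by Berger and Tokushige \cite{BT} for $1\le\alpha<2$, $d\ge2$. Their proofs use independence of the edges and heat kernel bounds, which are not available for the conductances of a reinforced walk.

In this paper we settle the scaling limit problem for the long-range VRJP at every strength of reinforcement, and for the long-range ERRW, indexed by its range, throughout its transient phase.

\subsection{Setting}
Fix $d\ge1$, $0<\alpha<\min\{d,2\}$ and $a>0$. Every pair $e=\{x,y\}$ of distinct sites of $\Z^d$ is an edge. Put
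$$
a_z=a|z|^{-d-\alpha}\I_{\{z\ne0\}},\qquad a_e=a_{y-x},\qquad A=\sum_z a_z .
$$
Small $a$ means strong reinforcement. Given weights $W=(W_e)$, the VRJP $Y$ starts at $0$ and jumps from $x$ to $y$ at rate $W_{xy}L_y(t)$, where
$$
L_y(t)=1+\int_0^t\I_{\{Y_u=y\}}\,du .
$$
Let $X=(X_k)_{k\ge0}$ be its jump chain, $(\F_t)$ its natural filtration, and $N_e(t)$ the number of crossings of $e$, in either direction, up to time $t$. We consider two cases.

\medskip\noindent{\bf (V)} $W_e=a_e$ for every $e$.

\smallskip\noindent{\bf (E)} The $W_e$ are independent gamma variables with shape $a_e$ and scale $1$.

\medskip
The following lemma is the long-range form of \cite[Theorem 1]{ST}. The appendix contains a proof.

\begin{lemma}\label{L:rates}
In both cases $Y$ does not explode. In case {\bf (E)}, the $(\F_t)$-intensity of a jump from $x$ to $y$ is $(a_{y-x}+N_{xy}(t))/L_x(t)$. Thus $X$ is the ERRW with initial weights $(a_e)$: it chooses an incident edge $e$ with probability proportional to $a_e+N_e$.
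\end{lemma}

We call the walk transient if it a.s.\ visits every site finitely often. Let $S$ be the isotropic $\alpha$-stable process with
$$
E\,e^{i\langle p,S_t\rangle}=\exp\Big(-t\int(1-\cos\langle p,z\rangle)\,\Pi(dz)\Big),\qquad \Pi(dz)=a|z|^{-d-\alpha}\,dz .
$$
It is the scaling limit of the unreinforced walk with jump rates $a_z$.

\subsection{Main results}

\subsubsection{\bf Vertex reinforcement}

\begin{theorem}\label{T:V}
In case {\bf (V)}, for every $a>0$, the process $(R^{-1}Y_{R^\alpha t})_{t\ge0}$ converges in law to $S$ in the Skorohod $J_1$ topology as $R\to\infty$. Moreover, $(n^{-1/\alpha}X_{\lfloor nt\rfloor})_{t\ge0}$ converges in the same sense to $(S_{t/\mu})_{t\ge0}$ for a constant $\mu\in(0,\infty)$.
\end{theorem}

\subsubsection{\bf Edge reinforcement}
Let $\RR_k=|\{X_0,\dots,X_k\}|$ and $\mathsf k(u)=\min\{k:\RR_k\ge u\}$.

\begin{theorem}\label{T:E}
Suppose that the ERRW is transient. There are constants $\kappa\in(0,\infty)$ and $\rho\in[0,1]$ such that $\RR_k/k\to\rho$ in probability and, as $n\to\infty$,
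$$
\big(n^{-1/\alpha}X_{\mathsf k(nt)}\big)_{t\ge0}\Longrightarrow(S_{\kappa t})_{t\ge0},\qquad
\big(n^{-1/\alpha}X_{\lfloor nt\rfloor}\big)_{t\ge0}\Longrightarrow(S_{\kappa\rho t})_{t\ge0}.
$$
Both limits hold for finite dimensional distributions, and in law in $L^p([0,1];\R^d)$ for every $1\le p<\infty$.
\end{theorem}

\begin{theorem}\label{T:large}
There is $a_*=a_*(d,\alpha)<\infty$ such that, for $a\ge a_*$, the ERRW is transient and $\rho>0$.
\end{theorem}

\subsection{Comments on main results}
The range $\alpha<\min\{d,2\}$ is exactly the one in which the unreinforced walk is transient and has a non-Gaussian limit. Theorem \ref{T:V} says that in this range vertex reinforcement, however strong, does not even change the speed of the limit.

In Theorem \ref{T:E} the $J_1$ topology cannot be used, because a long jump to a new site is reversed at the next step with probability at least $1/(A+1)$. As in \cite{CS}, only the long edges crossed an odd number of times contribute to the limit. The theorem shows that a transient ERRW has a non-degenerate limit at scale $n^{1/\alpha}$ if and only if its range grows linearly. We do not decide whether $\rho=0$ occurs in the transient phase.

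We cut the jumps at a small macroscopic length, discard the short ones by an energy bound and average the long ones, so that no corrector is needed. This scheme is used in the homogenization of stable-like forms, in particular for kernels of product form \cite{CCKW}. Our conductances $W_{xy}\psi_x\psi_y$ contain such a product. But in case {\bf (E)} the weights are sparse and correlated with $\psi$, and transience is not known to make the conductances integrable. Two observations replace integrability. First, in a suitable clock the reinforced walk is exactly a stationary reversible process. Second, an inequality of Poudevigne bounds its displacement in terms of the initial weights alone. A forward-backward martingale decomposition on macroscopic time blocks combines the two.

\subsection{Organization of the paper}
Section \ref{S:2} constructs the stationary process. Section \ref{S:3} treats short and long jumps and proves Theorems \ref{T:V} and \ref{T:E}. Theorem \ref{T:large} is proved in Section \ref{S:4}. Two lemmas are proved in the appendix.

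\subsection{Notations}
We write $\Pp,\Ee$ for the law of the environment, and $P,E$ for the law of the walk and of everything coupled to it. The letter $\Lambda$ denotes a finite set. The constants $c,C>0$ may change from line to line and do not depend on $R$ or $\e$. Numbered statements of \cite{DMR,Po,SZ} are quoted from the arXiv versions.

\section{The reinforced walk as a stationary reversible process}\label{S:2}

\subsection{Finite graphs}
Let $W$ be non-negative weights on $\Lambda$, and let $h:\Lambda\to[0,\infty)$ be positive somewhere on each connected component. By \cite{STZ,SZ}, there is an absolutely continuous law $\nu^{W,h}$ on the set of $\beta\in\R^\Lambda$ for which $H=2\beta-W$ is positive definite, such that for $l\in[1,\infty)^\Lambda$,
\begin{equation}\label{e:lap}
\int e^{-\langle l^2-1,\beta\rangle}\,d\nu^{W,h}
=\exp\Big(-\sum_{\{x,y\}}W_{xy}(l_xl_y-1)-\sum_xh_x(l_x-1)\Big)\prod_xl_x^{-1}.
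\end{equation}
Put $G=H^{-1}$ and $\psi=Gh$. We use three known facts.

\begin{itemize}
\item[\bf(F1)] (\cite[Lemma 5]{SZ}.) For $U\subset\Lambda$, $\beta_U$ has law $\nu^{W,\hat h}$ on $U$, with $\hat h_x=h_x+\sum_{y\notin U}W_{xy}$. Given $\beta_U$, the Schur complement of $H_U$ is distributed as the matrix $H$ of the model on $\Lambda\setminus U$ with parameters
$$\check W_{xy}=W_{xy}+(WH_U^{-1}W)_{xy}\quad(x\ne y),\qquad \check h=h+WH_U^{-1}h .$$

\item[\bf(F2)] (\cite[Theorem 2]{ST}; see also \cite[Section 2.1]{DMR}.) Start the VRJP at $x$, kill it at rate $h_{Y_t}$, and run it in the clock $\sum_u(L_u^2-1)$. The result is the mixture, under $\psi_x\,\nu^{W,h}$, of the Markov chains with jump rates $W_{uv}\psi_v/(2\psi_u)$ and killing rates $h_u/(2\psi_u)$.

\item[\bf(F3)] (\cite[Theorems 5 and 6]{Po}.) For convex $\Phi:(0,\infty)\to[0,\infty)$, the mean of $\Phi(\psi_x)$ does not increase when $W$ or $h$ is increased, or when two sites are merged and their parameters are added.
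\end{itemize}

Take $U=\Lambda\setminus\{x\}$ in (F1) and write $\eta_x=\check h_x$. Then $\psi_x=\eta_xG_{xx}$, and given $\beta_U$ this variable has the inverse Gaussian density $f_{\eta_x}$, where $f_\eta(u)=\sqrt{\eta/(2\pi u^3)}\,e^{-\eta(u-1)^2/(2u)}$. We have
\begin{equation}\label{e:mom}
\int uf_\eta=1,\qquad\int u^2f_\eta=\int u^{-1}f_\eta=1+\frac1\eta,\qquad\int u^{-2}f_\eta=1+\frac3\eta\int u^{-1}f_\eta .
\end{equation}
The conditional density of $G_{xx}$ is at most $(2\pi u^3)^{-1/2}$, so
\begin{equation}\label{e:G}
\nu^{W,h}(G_{xx}>M)\le M^{-1/2}.
\end{equation}
The chain in (F2) spends an exponential time of mean $2G_{xx}$ at its starting point $x$. Hence, given $\eta_x=\eta$, the joint density of $\psi_x$ and the final value of $L_x$ is
\begin{equation}\label{e:joint}
uf_\eta(u)\cdot\frac{\eta l}{u}e^{-\eta(l^2-1)/(2u)}=\eta e^{-\eta(l-1)}\cdot l^{-1}f_{\eta l}(u/l),\qquad u>0,\ l>1 .
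\end{equation}

\subsection{The field in infinite volume}
For $\Lambda\subset\Z^d$ put $h^\Lambda_x=\sum_{y\notin\Lambda}W_{xy}$. Given $W$, the laws $\nu^{W,h^\Lambda}$ are consistent. Let $\Pp$ be the resulting law of $\w=(W,\beta)$ on $\Z^d$. It is stationary, and it is mixing. Indeed, by \eqref{e:lap}, the Laplace transform for two disjoint finite sets factorizes, given $W$, up to the factor $\exp(-\sum W_{xy}(l_x-1)(l_y-1))$, summed over edges between the sets. This factor tends to one in probability as the sets move apart, and $W$ is mixing.

Define $G^\Lambda,\psi^\Lambda,\eta^\Lambda$ as above, with $G^\Lambda=0$ and $\psi^\Lambda=1$ outside $\Lambda$. As in \cite{SZ}, (F1) and \eqref{e:mom} show that $\psi^\Lambda_x$ is a martingale in $\Lambda$ for the $\sigma$-fields $\sigma(W,\beta_\Lambda)$. Also
\begin{equation}\label{e:path}
G^\Lambda_{xy}\uparrow G_{xy}:=\sum_{n\ge0}\ \sum_{x=x_0,\dots,x_n=y}\ \frac{\prod_{i=1}^nW_{x_{i-1}x_i}}{\prod_{i=0}^n2\beta_{x_i}} .
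\end{equation}
The limit is finite by \eqref{e:G}, and $G-G^\Lambda$ is positive semidefinite by Schur's formula.

Let $\zeta_\Lambda$ be the exit time of $Y$ from $\Lambda$. By \eqref{e:joint},
\begin{equation}\label{e:L0}
P(L_0(\zeta_\Lambda)>1+\lambda)=\Ee\,e^{-\lambda\eta_0^\Lambda}.
\end{equation}
The two forms of the following condition are therefore equivalent.

\medskip\noindent{\bf Assumption (T):} {\it $L_0(\infty)<\infty$ a.s.; equivalently, the family $(1/\eta_0^\Lambda)_{\Lambda\ni0}$ is tight.}\medskip

Transience implies {\bf (T)}. In case {\bf (V)} it always holds, by \cite[Theorem 1.4]{DMR}. That theorem bounds all moments of $\psi^\Lambda_x$, uniformly over boxes of side $2^n$, for summable weights $w(\|x-y\|_\infty)$ with $w$ decreasing and $w(r)\ge c(\log r)^2r^{-2d}$ for some $c>0$. Since $\alpha<d$, our weights dominate such weights. So (F3) gives $\sup_\Lambda\Ee(\psi^\Lambda_0)^2<\infty$, and \eqref{e:mom} gives {\bf (T)}. We assume {\bf (T)} until the end of Section \ref{S:3}.

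\begin{proposition}\label{P:field}
The martingale $\psi^\Lambda$ converges in $L^1$ to a positive stationary field $\psi$ with $\Ee\psi_0=1$ and $\sum_yW_{xy}\psi_y=2\beta_x\psi_x$. In the clock $\sum_u(L_u^2-1)$, the process $Y$ is the mixture, under $\psi_0\Pp$, of the chains with rates $W_{xy}\psi_y/(2\psi_x)$. In particular, $Y$ is transient.
\end{proposition}

\begin{proof}
By \eqref{e:mom}, both $\Ee[\psi^\Lambda_0;\psi^\Lambda_0>K]$ and $\Pp(\psi^\Lambda_0<1/K)$ are at most $\Pp(\eta_0^\Lambda<\delta)+(1+1/\delta)/K$. So the martingale is uniformly integrable and its limit is positive. The limit does not depend on the exhaustion of $\Z^d$, and hence commutes with translations. The equation passes to the limit because $\sum_yW_{xy}<\infty$ and $\Ee[|\psi^\Lambda_y-\psi_y|\mid W]\le2$.

The chain leaves $x$ at rate $\beta_x$. A finite path through $0=x_0,\dots,x_n$ with local times $L^2-1$ therefore has, jointly with $\w$, the density
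\begin{equation}\label{e:dens}
\psi_{x_n}\,e^{-\langle L^2-1,\beta\rangle}\prod_{i=1}^n\tfrac12W_{x_{i-1}x_i}
\end{equation}
with respect to $\Pp$ and Lebesgue measure on the jump times. When integrating over $\beta$, we may replace $\psi$ by $\psi^\Lambda$ for any $\Lambda$ containing the path. By (F2) we obtain the density of the VRJP. Finally, the chain spends a mean time at most $2G_{xx}<\infty$ at $x$.
\end{proof}

From now on $P$ denotes this coupling of $Y$ and $\w$. The filtration $(\F_t)$ is still that of $Y$ alone.

\subsection{The stationary clock}
Define
$$
\xi_t=\frac{L_{Y_t}(t)}{\psi_{Y_t}},\qquad\sigma(t)=\int_0^t\xi_u\,du,\qquad V_{\sigma(t)}=Y_t .
$$
Given $\w$, the process $V$ is the Markov chain with rates $W_{xy}\psi_y$, which is reversible for the measure $\psi$. Let $\w_s$ be the environment seen from $V_s$. Since the $\beta_x$ are a.s.\ distinct, $(\w_s)$ determines the increments of $V$.

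A \emph{state} is a pair $(N,l)$, where $l\ge1$ and $N$ assigns non-negative integers to the edges so that $N(x):=\sum_yN_{xy}<\infty$ for all $x$. The state $\mathsf s_t$ of the walk consists of $N(t)$ translated by $-Y_t$, and of $l=L_{Y_t}(t)$. A bounded measurable function $F$ is \emph{quasilocal} if $F(N^n,l)\to F(N,l)$ whenever, for every $x$, $N^n$ eventually agrees with $N$ on the edges at $x$.

\begin{proposition}\label{P:stat}
\begin{itemize}
\item[(i)] $V$ does not explode, and $(\w_s)$ is stationary, reversible and ergodic under $P$.
\item[(ii)] $\sigma(t)/t\to1$ in probability.
\item[(iii)] There is a probability measure $\langle\cdot\rangle$ on states such that $t^{-1}\int_0^tF(\mathsf s_u)\,du\to\langle F\rangle$ in probability for every quasilocal $F$.
\end{itemize}
\end{proposition}

The proof rests on a bound that is uniform over the past of the walk.

\begin{lemma}\label{L:post}
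There is a deterministic function $\varpi$, with $\varpi(M)\to0$ as $M\to\infty$, such that for every stopping time $\vs$ and every site $x$, on $\{\vs<\infty\}$,
$$
E[\xi_\vs\mid\F_\vs]=1,\qquad
E[(\xi_\vs-M)_+\mid\F_\vs]+P\Big(\frac{\psi_x}{L_x(\vs)}+\frac{G_{xx}}{L_x(\vs)^2}>M\ \Big|\ \F_\vs\Big)\le\varpi(M).
$$
\end{lemma}

\begin{proof}
Fix the path up to $\vs$ and put $y=Y_\vs$. Let $\Pp'$ be the probability measure proportional to $e^{-\langle L^2-1,\beta\rangle}\prod_eW_e^{N_e}\,\Pp$. By \eqref{e:lap}, under $\Pp'$ the field $\beta'=L^2\beta$ is the one associated with the weights $W'_{uv}=L_uW_{uv}L_v$. In case {\bf (V)} we have $W'\ge W$. In case {\bf (E)} the $W'_e$ are independent gamma variables with shapes $a_e+N_e$, so they dominate the original weights stochastically. The associated fields are $\psi'_x=\psi_x/L_x$ and $G'_{xx}=G_{xx}/L_x^2$.

If $\Lambda$ contains the path, the density of $\Pp'$ is $\sigma(W,\beta_\Lambda)$-measurable. Hence $\Ee'\psi'_x=\Ee'\psi'^{\Lambda}_x=1$. By \eqref{e:dens}, the conditional law of $\w$ given $\F_\vs$ is $\psi'_y\Pp'$. As $\xi_\vs=1/\psi'_y$, its conditional mean is one.

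Fatou's lemma, (F3) and Jensen's inequality give $\Ee'\Phi(\psi'_x)\le\Ee\Phi(\psi_0)$ for non-negative convex $\Phi$. Therefore
$$
E[(\xi_\vs-M)_+\mid\F_\vs]=\Ee'(1-M\psi'_y)_+\le\Ee(1-M\psi_0)_+ .
$$
Using \eqref{e:G} as well, we get for every $K>0$
$$
\Ee'[\psi'_y;\ \psi'_x+G'_{xx}>M]\le\Ee(\psi_0-K)_++K\big(2/M+\sqrt{2/M}\big).
$$
With $K=M^{1/4}$ both bounds tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:stat}]
(i) Lemma \ref{L:post} gives $P(\xi_u<1/M)\le\varpi(M)$, so $P(\sigma(t)<t/(2M))\le2\varpi(M)$. Thus $\sigma(\infty)=\infty$ a.s. The quenched kernel of $V$ satisfies $\psi_xp_s(x,y)=\psi_yp_s(y,x)$, so $\psi_0\Pp$ is reversible for $(\w_s)$. Since $V$ is irreducible, invariant functions of this process are translation invariant, and hence constant.

(ii) Extend the stationary process to $s\in\R$. It is transient in both time directions. Let $\ell_x(I)$ be the time spent by $V$ at $x$ during $I$, and let $\theta=\sigma^{-1}$. Since $L_x(\theta(s))^2=1+2\psi_x\ell_x([0,s])$,
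\begin{equation}\label{e:g}
\theta'(s)\ \ge\ g_s:=\psi_{V_s}\big(1+2\psi_{V_s}\ell_{V_s}((-\infty,s])\big)^{-1/2}.
\end{equation}
The process $g$ is stationary, and $Eg_0=E[\psi_0/L_0(\infty)]$ by reversibility. We have $\eta_0^\Lambda\to\eta_0:=\psi_0/G_{00}\in(0,\infty)$, so under $\Pp$ the conditional density of $\psi_0$ given $\eta_0$ is $f_{\eta_0}$. Hence \eqref{e:joint} also holds in infinite volume, and its right side shows that $Eg_0=1$.

The ergodic theorem and \eqref{e:g} give $\limsup\sigma(t)/t\le1$ a.s. By Lemma \ref{L:post}, the variables $\sigma(t)/t$ are uniformly integrable with mean one. So they converge to one in $L^1$.

(iii) By (ii) and \eqref{e:g}, $\int_0^{\sigma(t)}|\theta'(s)-g_s|\,ds=t-\int_0^{\sigma(t)}g_s\,ds=o(t)$ in probability. Thus
$$
\int_0^tF(\mathsf s_u)\,du=\int_0^{\sigma(t)}g_sF(\mathsf s_{\theta(s)})\,ds+o(t).
$$
Let $\mathsf s^{(s)}$ be the state at time $0$ computed from the path of $V$ on $[-s,0]$, with $l^2=1+2\psi_0\ell_0([-s,0])$. Then $\mathsf s_{\theta(s)}$ is $\mathsf s^{(s)}$ shifted in time by $s$. By transience and quasilocality, $F(\mathsf s^{(s)})\to F(\mathsf s^{(\infty)})$ a.s. Apply the ergodic theorem to $g_0F(\mathsf s^{(\infty)})$ and to $g_0\sup_{s\ge m}|F(\mathsf s^{(s)})-F(\mathsf s^{(\infty)})|$, and let $m\to\infty$. This proves (iii) with $\langle F\rangle=E[g_0F(\mathsf s^{(\infty)})]$.
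\end{proof}

Let $J(t)$ be the number of jumps of $Y$ up to time $t$, and $\RR(t)$ the number of sites it has visited. By (i) and (ii),
\begin{equation}\label{e:mu}
J(t)/t\to\mu:=\sum_z\Ee[W_{0z}\psi_0\psi_z]\in(0,\infty]\quad\text{in probability}.
\end{equation}
New sites are found at rate at most $A$, so $E\RR(t)\le1+At$. In case {\bf (E)} this rate is the quasilocal function $l^{-1}\sum_{z:N(z)=0}a_z$, and the compensated process has variance at most $At$. By (iii),
\begin{equation}\label{e:v}
\RR(t)/t\to v\in(0,A]\quad\text{in probability}.
\end{equation}
Here $v>0$ by the ergodic theorem, because $\RR(t)\ge\int_0^{\sigma(t)}\ell_{V_s}(\R)^{-1}\,ds$.

\section{Short and long jumps}\label{S:3}

Fix $T>0$ and $\e\in(0,1)$, and put $r=\e R$. An edge is \emph{long} if its length exceeds $r$. Let $A_r=\sum_{|z|>r}a_z\le Cr^{-\alpha}$. We will repeatedly use
\begin{equation}\label{e:sparse}
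r^{-d-\alpha}\,E\int_0^{TR^\alpha}(\RR(t)+t)\,dt=O(R^{\alpha-d})\to0\qquad\text{as }R\to\infty .
\end{equation}
In case {\bf (V)}, long jumps to new sites occur at rate at most $A_r$. By \eqref{e:sparse}, with probability tending to one there is no other long jump before time $TR^\alpha$. In case {\bf (E)}, first crossings of long edges occur at rate at most $A_r/L_{Y_t}(t)$. By \eqref{e:sparse}, with probability tending to one all of those before $TR^\alpha$ lead to new sites. These edges may, however, be crossed again.

\subsection{Returns to a long edge}
Let $\mathcal G_K$ be the following event. For every long edge first crossed before time $TR^\alpha$, all its crossings occur within $K$ steps of the first, and all other steps between them have length at most $K$.

\begin{proposition}\label{P:burst}
In case {\bf (E)}, $\lim_{K\to\infty}\limsup_{R\to\infty}P(\mathcal G_K^c)=0$.
\end{proposition}

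\begin{proof}
For $M\ge1$, call an edge $e$ \emph{good} if $\psi_u\le M$ and $G_{uu}\le M$ for both $u\in e$. The mean number of first crossings before $TR^\alpha$ that start from a site with $L_x>m$ is at most $CT\e^{-\alpha}/m$. At any other first crossing to a new site, the conditional probability that the edge is not good is at most $2\varpi(M/m^2)$, by Lemma \ref{L:post}. Choose $m$ and then $M$ large. For large $R$, all the edges concerned are then good with probability as close to one as we wish. It remains to treat good edges for fixed $M$.

An \emph{excursion} from $e=\{x,y\}$ is a path with at least one step, with both endpoints in $e$ and no other vertex in $e$. Its weight $w(\pi)$ is the product of $W$ along it, divided by the product of $2\beta$ over its interior vertices. Let $B_k(e)$ be the total weight of the excursions, other than the two crossings of $e$, that have more than $k$ steps or a step longer than $k$. By \eqref{e:lap}, the law of $\beta$ outside $e$ does not involve $W_e$. So $(B_k(e))_{k\ge0}$ is independent of $W_e$ under $\Pp$.

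The loops that leave $x$ and stop at their first return to $x$ have total weight at most $2\beta_x$, since the ratio is a return probability. By \eqref{e:path}, the excursions from $x$ to $y$ have total weight at most $4\beta_x\beta_yG_{xy}$. For $z\notin\Lambda$, positivity of $G-G^\Lambda$ gives $G_{0z}^2\le(G_{00}-G^\Lambda_{00})G_{zz}$. Hence $G_{0z}\to0$ in probability as $|z|\to\infty$. Writing $B_k=B_k(\{0,z\})$ and using stationarity, we conclude that
\begin{equation}\label{e:B}
\lim_{k\to\infty}\limsup_{|z|\to\infty}\Ee\big[1\wedge(B_k+B_0/k)\big]=0 .
\end{equation}

Call a jump from $x$ to $y$ \emph{bad} if it is followed by at least $k$ excursions from $e$, or by some excursion counted in $B_k(e)$. Let $b_{xy}$ be the quenched probability of this. The chain started at $y$ traverses a given excursion $\pi$ from $u$ to $u'$ on average $\psi_y^{-1}G_{yu}w(\pi)\psi_{u'}$ times. If $e$ is good, Markov's inequality gives
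$$
\psi_x\psi_yb_{xy}\le M^3\min\big\{1,\ B_k(e)+(B_0(e)+2W_e)/k\big\}.
$$
We have $\Ee W_{0z}=a_z$ and $\Ee W_{0z}^2\le(1+a)a_z$. By stationarity, the mean number of bad jumps of $V$ across good long edges during $[0,2TR^\alpha]$ is
$$
2TR^\alpha\sum_{|z|>r}\Ee[\psi_0W_{0z}\psi_zb_{0z};\ \text{good}]
\le2TR^\alpha M^3\sum_{|z|>r}a_z\Big(\Ee\big[1\wedge(B_k+B_0/k)\big]+\frac{2(1+a)}k\Big).
$$
By \eqref{e:B} this vanishes as $R\to\infty$ and then $k\to\infty$. Since $\sigma(TR^\alpha)\le2TR^\alpha$ with probability tending to one, the claim follows with $K=k^2$.
\end{proof}

\subsection{Short jumps are negligible}
Let $Y^r_t$ and $V^r_s$ be the sums of the jumps of $Y$ and $V$ of length at most $r$.

\begin{proposition}\label{P:short}
In both cases, for every $\lambda>0$,
$$
\lim_{\e\to0}\limsup_{R\to\infty}P\Big(\sup_{t\le TR^\alpha}|Y_t^{\e R}|>\lambda R\Big)=0 .
$$
\end{proposition}

We need an analogue of Pruitt's bound for L\'evy processes \cite{Pr}. It involves only the mean initial weights, and is proved in the appendix.

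\begin{lemma}\label{L:max}
Let $r\ge1$, and let $\widetilde Y$ be the VRJP with weights $W_{xy}\I_{\{|x-y|\le r\}}$. For all $t,\varrho>0$,
$$
P\Big(\sup_{u\le t}|\widetilde Y_u|>\varrho\Big)\le Ct\sum_{|z|\le r}a_z\Big(1\wedge\frac{|z|^2}{\varrho^2}\Big)\le Ct\min\{\varrho^{-\alpha},r^{2-\alpha}\varrho^{-2}\}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:short}]
By Proposition \ref{P:stat}(ii), it suffices to treat $V^r$. Put $\delta=\e^{2+\alpha}$ and $b=\delta R^\alpha$.

\emph{Step 1: one block.} Let $D=\sup_{s\le b}|V^r_s|$. Let $D^+$ be the diameter of the path of $V$ on $[0,b]$ before its first long jump, and $D^-$ the diameter after its last one. They have the same law by reversibility.

With probability tending to one, $\theta(b)\le2b$. Up to its first long jump, $Y$ is $\widetilde Y$ subjected to killing. So Lemma \ref{L:max} gives
$$
\limsup_{R\to\infty}P(D^\pm>uR)\le C\delta\min\{u^{-\alpha},\e^{2-\alpha}u^{-2}\},\qquad u>0 .
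$$
The probability that two different long edges are crossed in the block is at most $(2bA_r)^2+o(1)\le C\delta\e^{2-\alpha}+o(1)$. If at most one is crossed, then $D\le D^++D^-+K^2$ on $\mathcal G_K$ (taken with horizon $2b$) in case {\bf (E)}. In case {\bf (V)} the edge is crossed only once, outside an event of probability $o(1)$, and the same bound holds. Integrating against $2u\,du$ on $[0,1]$ and using Proposition \ref{P:burst}, we obtain
\begin{equation}\label{e:block}
\limsup_{R\to\infty}E\big[1\wedge(D/R)^2\big]\le C\delta\,\e^{2-\alpha}\log(e/\e).
\end{equation}

\emph{Step 2: adding the blocks.} We use the forward-backward decomposition of Lyons and Zheng \cite{LZ}; it is applied to single steps in \cite{BT}. Let $\phi_i$ equal $R^{-1}(V^r_{ib}-V^r_{(i-1)b})$ if this vector has norm at most one, and zero otherwise. Reversing the $i$th block changes the sign of $\phi_i$. Put $F(\w)=E[\phi_1\mid\w_0=\w]$. Then the $\phi_i-F(\w_{(i-1)b})$ are martingale differences, and the $\phi_i+F(\w_{ib})$ are backward martingale differences. Moreover,
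$$
2\sum_{i\le k}\phi_i=\sum_{i\le k}\big(\phi_i-F(\w_{(i-1)b})\big)+\sum_{i\le k}\big(\phi_i+F(\w_{ib})\big)+F(\w_0)-F(\w_{kb}).
$$
With $n=\lceil T/\delta\rceil$, Doob's inequality yields $E\max_{k\le n}|\sum_{i\le k}\phi_i|^2\le CnE|\phi_1|^2$. For $\lambda\le1$ it follows that
$$
P\Big(\sup_{s\le TR^\alpha}|V^r_s|>2\lambda R\Big)\le nP(D>\lambda R)+Cn\lambda^{-2}E|\phi_1|^2\le Cn\lambda^{-2}E\big[1\wedge(D/R)^2\big].
$$
By \eqref{e:block}, the upper limit in $R$ is at most $C(T+1)\lambda^{-2}\e^{2-\alpha}\log(e/\e)$.
\end{proof}

\subsection{Poisson limit for long jumps}
We use the following standard criterion. Let $\mathcal N_R$ be marked point processes on $[0,T]\times\{|z|>\e\}$ whose compensators $\mathcal A_R$ are continuous in time and have uniformly bounded mass. If $\mathcal A_R$ converges weakly in probability to a deterministic measure, then $\mathcal N_R$ converges in law to the Poisson process with that intensity. Indeed, for continuous $f\ge0$, the variable $\exp(-\int f\,d\mathcal N_R+\int(1-e^{-f})\,d\mathcal A_R)$ is the final value of a bounded martingale started at one. So the Laplace functionals converge.

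In case {\bf (E)}, consider the long edges that are crossed an odd number of times in all. Let $\mathcal N_R$ have a point $(t/R^\alpha,z/R)$ for each of them, where $t$ and $z$ are the time and the increment of its first crossing.

\begin{proposition}\label{P:long}
In case {\bf (E)}, there is $\kappa_\infty\in(0,1]$, independent of $\e$ and $T$, such that $\mathcal N_R$ converges in law on $[0,T]\times\{|z|>\e\}$ to the Poisson process with intensity $\kappa_\infty\,dt\,\Pi(dz)$.
\end{proposition}

\begin{proof}
\emph{Step 1: looking $K$ steps ahead.} Put $\vs'_0=0$. Let $\vs_j$ be the first time after $\vs'_{j-1}$ at which a long edge is crossed for the first time, and let $z_j$ be the increment. Let $\vs'_j$ be the time of the $K$th jump after $\vs_j$. Let $\mathcal N^K_R$ consist of the points $(\vs_j/R^\alpha,z_j/R)$ for which the edge is recrossed an even number of times during $I_j=(\vs_j,\vs'_j]$.

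Enlarge the filtration by revealing the path on $I_j$ already at time $\vs_j$. Then $\mathcal N^K_R$ is adapted. Outside $\bigcup_jI_j$, in the state $(N,l)$, the intensity of a point with increment $z$, $|z|>r$, is
$$
a_z\,l^{-1}\,\I_{\{N_{0z}=0\}}\,p_K(N,z),
$$
where $p_K(N,z)$ is the conditional probability of an even number of recrossings in the next $K$ steps.

To approximate $p_K(N,z)$, take two copies of $\Z^d$, with weights $a_e+N_e$ and $a_e$, and join their origins by an edge of weight one. Start an ERRW at the second origin. Let $p_K(N)$ be the probability that it is in the second copy after $K$ steps. Let $q_{K,m}(N)$ be the probability that within $K$ steps it leaves the union of the balls of radius $m$ about the two origins. Both functions are quasilocal by Scheff\'e's lemma, and $q_{K,m}\downarrow0$ as $m\to\infty$.

Suppose that $|z|>2m$ and that no site within distance $m$ of $z$ has been visited. Each path in the two balls then corresponds to a path in $\Z^d$ of at least the same probability. Indeed, the total weights at the sites agree, and the joining edge only gains the weight $a_z$. Applying this to the event and to its complement gives
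$$
|p_K(N,z)-p_K(N)|\le q_{K,m}(N).
$$

At time $t$ at most $Cm^d\RR(t)$ values of $z$ are excluded, and their contribution to the compensator vanishes by \eqref{e:sparse}. The total jump rate is at least $A/l$, so $A_r\int_{I_j}l^{-1}dt$ has conditional mean at most $KA_r/A\to0$. As the mean number of $j$ with $\vs_j\le TR^\alpha$ is bounded, the intervals $I_j$ are negligible too.

The measures $R^\alpha\sum_{|z|>r}a_z\delta_{z/R}$ converge weakly to $\Pi$ on $\{|z|>\e\}$. Apply Proposition \ref{P:stat}(iii) to $p_K/l$ and to $q_{K,m}$, and then let $m\to\infty$. The compensator of $\mathcal N^K_R$ converges to $\kappa_K\,dt\,\Pi(dz)$, where $\kappa_K=\langle p_K/l\rangle\le1$. By the criterion, $\mathcal N_R^K$ has the corresponding Poisson limit.

\emph{Step 2: letting $K\to\infty$.} Each step is a first crossing of a long edge with conditional probability at most $A_r/A$. So, with probability tending to one, no interval $I_j$ with $\vs_j\le TR^\alpha$ contains such a step. If also $\mathcal G_K$ occurs, then $\mathcal N_R^K=\mathcal N_R$ on $[0,T]$. Compare the probabilities of having no points and use Proposition \ref{P:burst}. This shows that $(\kappa_K)$ is Cauchy, and $\mathcal N_R$ converges as claimed with $\kappa_\infty=\lim\kappa_K$.

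Finally, consider a path that stays in the second copy. The joining edge changes its probability by a factor at least $A/(A+1)$ at each visit to the origin. If $\mathsf n$ is the total number of visits of $X$ to $0$, then $p_K(N)\ge E[(A/(A+1))^{\mathsf n}]$ for all $K$ and $N$. This is positive by transience, so $\kappa_\infty>0$.
\end{proof}

\subsection{Proofs of Theorems \ref{T:V} and \ref{T:E}}
Let $S^\e$ be the sum of the jumps of $S$ longer than $\e$. By symmetry of $\Pi$, $S^\e\to S$ locally uniformly in probability as $\e\to0$.

\begin{proof}[Proof of Theorem \ref{T:V}]
A jump with increment $z$ has intensity $a_z+a_z(L_{Y_t+z}(t)-1)$. Since $\sum_x(L_x(t)-1)=t$, the second term contributes at most $a(TR^\alpha)^2r^{-d-\alpha}\to0$ to the compensator of the long jumps. By the Poisson criterion, $R^{-1}(Y-Y^r)_{R^\alpha t}$ converges to $S^\e$ in the $J_1$ topology. Proposition \ref{P:short} allows us to let $\e\to0$, which proves the first claim. The second follows by the time change \eqref{e:mu}, since $\mu\le A\,\Ee\psi_0^2<\infty$.
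\end{proof}

\begin{proof}[Proof of Theorem \ref{T:E}]
We have $\RR(t)=\RR_{J(t)}$. By \eqref{e:mu}, \eqref{e:v} and monotonicity, $\RR_k/k\to\rho:=v/\mu$ in probability, with $\rho=0$ if $\mu=\infty$. Put $\kappa=\kappa_\infty/v$ and $R=n^{1/\alpha}$.

Let $k_n(t)$ be $\mathsf k(nt)$ or $\lfloor nt\rfloor$, and let $c=1/v$ or $c=\rho/v$, respectively. If $nu_n(t)$ is the time of the jump numbered $k_n(t)$, then $u_n(t)\to ct$ in probability. Fix $t_0$ and take $T>ct_0$. Set $U_n(u)=\int z\I_{\{s\le u\}}\,\mathcal N_R(ds,dz)$. By Proposition \ref{P:long}, $U_n$ converges in the $J_1$ topology to $(S^\e_{\kappa_\infty u})$. Write
$$
R^{-1}X_{k_n(t)}=R^{-1}Y^r_{nu_n(t)}+U_n(ct)+\Delta_n(t),\qquad t\le t_0 .
$$

For small $\delta>0$, the probability of a first crossing of a long edge at a time within $n\delta$ of $nct$ is at most $C\delta\e^{-\alpha}$. Suppose that there is none and that $\mathcal G_K$ occurs. By \eqref{e:v}, with probability tending to one, every earlier first crossing precedes step $k_n(t)$ by more than $K$ steps, and every later one follows that step. In that case $\Delta_n(t)=0$. Hence $\Delta_n(t)\to0$ in probability for each $t$.

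Moreover, with probability tending to one, $\sup_{t\le t_0}|\Delta_n(t)|$ is at most $R^{-1}$ times the total length of the distinct long edges crossed before time $nT$. This quantity is tight, so $\Delta_n\to0$ in $L^p([0,t_0])$ in probability as well. By Proposition \ref{P:short} we may now let $\e\to0$. The limit is $(S_{\kappa_\infty ct})$, as asserted.
\end{proof}

\section{Weak edge reinforcement implies linear range}\label{S:4}

This section concerns case {\bf (E)}. Since $\rho=v/\mu$, Theorem \ref{T:large} follows from Proposition \ref{P:field} and the next two propositions.

\subsection{Transience}

\begin{proposition}\label{P:trans}
Assumption {\bf (T)} holds for all large $a$.
\end{proposition}

We need an identity in the spirit of the Ward identities of \cite{DSZ}. Fix $\Lambda$ and put $m_x=\Ee[(\psi_x^\Lambda)^{-2}\mid W]$. It is finite, and non-increasing in $W$ by (F3). Let $\mathsf r_x$ be the effective resistance from $x$ to $\Lambda^c$ for the conductances $W_{uv}\psi_u^\Lambda\psi_v^\Lambda$.

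\begin{lemma}\label{L:ward}
For all $x\ne y$, we have $m_x=1+3\,\Ee[\mathsf r_x\mid W]$ and $\sqrt{m_x}\le(1+3/W_{xy})\sqrt{m_y}$.
\end{lemma}

\begin{proof}
The Dirichlet Laplacian of this network is $(\psi^\Lambda_uH_{uv}\psi^\Lambda_v)_{u,v\in\Lambda}$. Hence $\mathsf r_x=G^\Lambda_{xx}/(\psi_x^\Lambda)^2=1/(\eta_x^\Lambda\psi_x^\Lambda)$ for $x\in\Lambda$, and the identity is the last formula of \eqref{e:mom}. It is trivial for $x\notin\Lambda$. The triangle inequality for resistances and the Cauchy--Schwarz inequality give $m_x-m_y\le3\sqrt{m_xm_y}/W_{xy}$, which implies the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:trans}]
We build a flow on the heavy edges by the second moment method for random paths, as in \cite{BPP}. Choose $s$ with $\alpha<2s<\min\{d,2\}$. Let $p_z$ be the probability law proportional to $|z|^{-d-s}\I_{\{z_1>0\}}$, and let $g=\sum_{n\ge0}p^{*n}$. On $[-\pi,\pi]^d$ we have $\operatorname{Re}(1-\hat p(k))\ge c|k|^s$. Since $2s<d$, Plancherel's identity gives $1\le\Gamma:=\sum_xg(x)^2<\infty$.

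Put $M=36\Gamma$, $q_z=\Pp(W_{0z}\ge M)$ and $I_{uv}=\I_{\{W_{uv}\ge M\}}/q_{v-u}$. For $a\ge1$ we have $q_z\ge c|z|^{-d-\alpha}$ with $c$ independent of $a$, and $q_z\to1$ as $a\to\infty$. Since $2s>\alpha$, dominated convergence shows that for large $a$,
$$
\Delta:=\sum_zp_z^2(q_z^{-1}-1)\le1/(2\Gamma).
$$

Give a path the weight $\prod p_{v-u}I_{uv}$, the product being over its steps. Let $Q(x,u)$ be the total weight of the paths from $x$ to $u$ inside $\Lambda$. Let $Q(x)$ be that of the paths from $x$ stopped on leaving $\Lambda$, with $Q=1$ outside $\Lambda$. All these paths increase in the first coordinate, so $\Ee Q(x)=1$. Expanding in orthogonal products of the variables $I_e-1$ gives
\begin{equation}\label{e:Q}
\Ee Q(x)^2\le\sum_{k\ge0}(\Gamma\Delta)^k\le2,\qquad\sum_u\Ee Q(x,u)^2\le\Gamma\sum_{k\ge0}(\Gamma\Delta)^k\le2\Gamma .
\end{equation}

The function $Q(x,u)p_{v-u}I_{uv}Q(v)$ is a flow of strength $Q(x)$ from $x$ to $\Lambda^c$. On its support $W_{uv}\ge M\ge3$, so $\sqrt{m_um_v}\le2m_v$. Thomson's principle and Lemma \ref{L:ward} give
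$$
Q(x)^2m_x\le Q(x)^2+\frac6M\sum_{u,v}Q(x,u)^2p_{v-u}^2I_{uv}^2\,Q(v)^2m_v .
$$
In each term, condition on the weights of the edges inside $\{y:y_1\ge v_1\}$. They determine $Q(v)$. The factor $Q(x,u)^2I_{uv}^2$ depends only on the other weights and is non-decreasing in them, while $m_v$ is non-increasing. By Harris' inequality,
$$
\Ee[Q(x,u)^2I_{uv}^2Q(v)^2m_v]\le\Ee[Q(x,u)^2]\,q_{v-u}^{-1}\,\Ee[Q(v)^2m_v].
$$

Let $B=\sup_x\Ee[Q(x)^2m_x]$. It is finite: if $Q(x)>0$, a path of heavy edges joins $x$ to $\Lambda^c$, and Lemma \ref{L:ward} gives $m_x\le4^{|\Lambda|}$. By \eqref{e:Q},
$$
B\le2+\frac6M\cdot2\Gamma(1+\Delta)B\le2+B/2 ,
$$
so $B\le4$. The Paley--Zygmund inequality gives $\Pp(Q(0)\ge1/2)\ge1/8$. Consequently $\Pp(m_0\le256)\ge1/16$ for every $\Lambda$.

By Jensen's inequality $m_0$ increases with $\Lambda$, so $\{\sup_\Lambda m_0<\infty\}$ has positive probability. This event is translation invariant by Lemma \ref{L:ward}, and thus has probability one. As $\Ee[1/\eta_0^\Lambda\mid W]\le m_0$, assumption {\bf (T)} follows.
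\end{proof}

\subsection{From transience to integrable conductances}

\begin{proposition}\label{P:L2}
If {\bf (T)} holds for $a=\bar a$, then there is an integer $k$ such that $\mu<\infty$ for all $a\ge k\bar a$.
\end{proposition}

\begin{proof}
First take $a=\bar a$, and let $\vs_j$ be the time at which $L_0$ reaches $K^j$. Given $\w$ and $\F_{\vs_j}$, on $\{\vs_j<\infty\}$, the variable $L_0(\infty)^2-K^{2j}$ is exponential with mean $2G_{00}$. By Lemma \ref{L:post},
$$
P(\vs_{j+1}<\infty\mid\F_{\vs_j})\le\varpi(M)+e^{-(K^2-1)/(2M)}\le1/2
$$
for suitable $M$ and $K$. So $L_0(\infty)$ has a polynomial tail, and \eqref{e:L0} gives $\Ee e^{-\lambda\eta_0^\Lambda}\le C(1+\lambda)^{-c}$ uniformly in $\Lambda$. Choose $k>1/c$.

For $a\ge k\bar a$ we can arrange that $W\ge W^1+\dots+W^k$, where the $W^i$ are independent families of weights with parameter $\bar a$. Take $k$ copies of $\Lambda$, give the $i$th copy the weights and boundary term of $W^i$, and identify their origins. By \eqref{e:lap}, the fields $\beta$ on the punctured copies are independent. So the parameter $\eta_0$ of this graph is a sum $\eta^1+\dots+\eta^k$ of independent copies of the variable just estimated.

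Merging the $k$ copies of every other site produces the model on $\Lambda$ with weights $\sum_iW^i$. Thus (F3) and \eqref{e:mom} give, at parameter $a$,
$$
\Ee(\psi_0^\Lambda)^2\le1+\Ee\frac1{\eta^1+\dots+\eta^k}\le1+C^k\int_0^\infty(1+\lambda)^{-ck}\,d\lambda=:C_*<\infty .
$$
Since $\Ee[(\psi^\Lambda_x)^2\mid W]$ is non-increasing in $W$, Harris' inequality gives $\Ee[W_{0z}(\psi^\Lambda_x)^2]\le C_*a_z$ for all $x$. By the Cauchy--Schwarz inequality and Fatou's lemma, $\mu\le C_*A$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{L:rates}]
In case {\bf (V)} the total jump rate at time $t$ is at most $A+at$. In case {\bf (E)}, the likelihood of a finite path, as a function of $W$, is proportional to
$$
\prod_{\{x,y\}}W_{xy}^{N_{xy}}e^{-W_{xy}(L_xL_y-1)} .
$$
Given the path, the variables $W_{xy}L_xL_y$ are therefore independent and gamma distributed with shapes $a_{y-x}+N_{xy}$. The conditional mean of $W_{xy}L_y$ is the stated intensity. The total intensity is at most $A$ plus the number of past jumps, which excludes explosion.
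\end{proof}

\begin{proof}[Proof of Lemma \ref{L:max}]
Consider a finite model with $h=h^0+h^1$. View it as a network on $\Lambda\cup\{\partial_0,\partial_1\}$ with $W_{x\partial_i}=h^i_x$, and allow a weight $W_{\partial_0\partial_1}\ge0$. Let $\mathcal C(W)$ be the effective conductance between $\partial_0$ and $\partial_1$. Then
\begin{equation}\label{e:cond}
W_{\partial_0\partial_1}+\int\langle h^1,Gh^0\rangle\,d\nu^{W,h}\le\mathcal C(W).
\end{equation}
This is Poudevigne's bound on the effective weight \cite[Section 6]{Po}. We recall the induction on $|\Lambda|$, which starts trivially from $\Lambda=\emptyset$. Eliminate a site $u$ by (F1). This replaces $W_{xy}$ by $\check W_{xy}=W_{xy}+W_{xu}W_{uy}/(2\beta_u)$, also when $x$ or $y$ is some $\partial_i$. By Schur's formula and induction, the left side of \eqref{e:cond} is at most the mean of $\mathcal C(\check W)$. The mean of $1/(2\beta_u)$ is $1/\sum_yW_{uy}$, so the mean of $\check W$ is the star-mesh transform of $W$. Since $\mathcal C$ is concave and invariant under that transform, \eqref{e:cond} follows.

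Now use the truncated weights. Put $n=\lfloor\varrho/(3\sqrt d)\rfloor$, $\Lambda=[-2n,2n]^d\cap\Z^d$ and $\Lambda'=[-n,n]^d\cap\Z^d$. Take $h^0=h^\Lambda$, $h^1=t^{-1}\I_{\Lambda'}$ and $W_{\partial_0\partial_1}=0$. By (F2), the mean of $(Gh^0)_x$ is the probability that the VRJP from $x$ leaves $\Lambda$ before it is killed by $h^1$. This is at least $e^{-1}$ times the probability that the unkilled process leaves $\Lambda$ by time $t$. Averaging \eqref{e:cond} over $W$ and using translation invariance, we get
$$
\frac{|\Lambda'|}{e\,t}\,P\Big(\sup_{u\le t}|\widetilde Y_u|>\varrho\Big)\le\Ee\,\mathcal C(W).
$$
Test the Dirichlet principle with $f(x)=(1-\operatorname{dist}_\infty(x,\Lambda')/(n+1))_+$. This gives
$$
\Ee\,\mathcal C(W)\le|\Lambda|\sum_{|z|\le r}a_z\Big(1\wedge\frac{|z|^2}{(n+1)^2}\Big).
$$
Since $|\Lambda|\le2^d|\Lambda'|$ and $n+1\ge\varrho/(3\sqrt d)$, the first inequality of the lemma follows. The second holds because $\alpha<2$.
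\end{proof}

\end{document}
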